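# Formality for Lie bialgebras by quantizing a resolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Halbout's formality theorem for Lie bialgebras. We embed a Lie bialgebra $\mathfrak g$ in a quasi-isomorphic dg Lie bialgebra in which the kernel of the cobracket is $\Lambda^{\ge1}\mathfrak g[1]$. After quantization this kernel consists of primitive elements. Its inclusion in the coHochschild complex is therefore a strict morphism of dg Lie algebras, and this morphism is the required equivalence. The proof uses no dequantization, brace bialgebra, Drinfeld duality or other formality theorem.

## 1. Introduction

### The theorem

Let $\mathbb K$ be a field of characteristic $0$ and $\mathbf k=\mathbb K[[\hbar]]$. Graded $\mathbf k$-modules are topologically free in each degree. Sums and tensor, symmetric and exterior powers are $\hbar$-adically completed in each degree. A bar denotes reduction modulo $\hbar$, and $\simeq$ denotes chain homotopy.

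Let $(\mathfrak g,\delta)$ be a Lie bialgebra over $\mathbf k$, of any rank, with $\delta\equiv0 \bmod\hbar$. Let $U$ be its Etingof–Kazhdan quantization. We compare two complexes.

* $C=\bigoplus_{n\ge0}\Lambda^n\mathfrak g$ is a dg Gerstenhaber algebra. It carries the wedge product, the Schouten bracket, and the Chevalley–Eilenberg differential $dx=-\frac12\sum x'\wedge x''$, where $\delta x=\sum x'\otimes x''$.
* $TU=\bigoplus_{n\ge0}U^{\otimes n}$ carries the coHochschild differential $b$ and the Gerstenhaber bracket, recalled in §3. We write $\bullet$ for the graded symmetrization of its cup product $\otimes$.

Put $\operatorname{Alt}(x_1\wedge\dots\wedge x_n)=\frac1{n!}\sum_\sigma\operatorname{sgn}(\sigma)\,x_{\sigma(1)}\otimes\dots\otimes x_{\sigma(n)}$.

**Theorem.**

1. *$TU$ has a $G_\infty$-structure whose underlying $L_\infty$-structure is the dg Lie structure above. Its binary product is $\bullet$.*
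2. *There is an $L_\infty$-quasi-isomorphism $\varphi:C[1]\to TU[1]$ with $\varphi_1\equiv\operatorname{Alt}\bmod\hbar$. It extends to a $G_\infty$-quasi-isomorphism.*

The first sentences of (1) and (2) form the main theorem of Halbout [H1, Theorem 0.1]. We specify the product in (1) because the zero product would otherwise satisfy it. The $G_\infty$-extension is anticipated in [H1, Remark 5.2]. In §8 we also recover Halbout's application to coboundary $r$-matrices.

### Earlier proofs

Calaque [C] proved the case $\delta=0$ of the $L_\infty$-statement using Kontsevich's formality theorem [K]. The general case answers a conjecture of Tamarkin and Tsygan. The only proof of it that I know is Halbout's, which follows Tamarkin's method [T1] and is presented again in [H2, §§2–5]. It has six steps:

1. Use braces to make the bar construction of $TU$ a dg bialgebra.
2. Turn it into a quantized formal series Hopf algebra and apply Drinfeld duality.
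3. Dequantize, using the dg version of the theorem that quantization is an equivalence of categories ([EK, Theorem 2.1], with a simpler proof in [EE]).
4. Identify the result as a cofree Lie coalgebra on $TU$, and identify its bracket and differential.
5. Compare with $\mathfrak g$ through two bar–cobar resolutions, one associative and one Lie.
6. Invert an $L_\infty$-quasi-isomorphism.

The related constructions in [T2] and [DTT] use the formality of the little disks operad.

### What is new

The contribution is the proof. We quantize an explicit resolution $\mathfrak h$ of $\mathfrak g$, obtaining a dg bialgebra $H$ and two strict morphisms of dg Lie algebras
$$C[1]\xrightarrow{\ j\ }TH[1]\xleftarrow{\ \iota\ }TU[1].$$
The map $j$ regards a polyvector as a primitive element of $H$. This construction (§5) removes steps 1–4 and the associative resolution in step 5. Of the Etingof–Kazhdan theory we need only the formulas that define $U$.

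The supporting tools are known. The Lie bialgebra structure on the Harrison complex of a Poisson or Gerstenhaber algebra appears in [F], [DTT] and [H1, §4.2]. Halbout also uses the analogue of our map $\mathfrak g\to\mathfrak h$ for his dequantized object. Lemma 4 is the usual gauge argument of [GM]. We prove all of these. We do not claim that our $G_\infty$-structure coincides with Halbout's.

## 2. Quoted results

We quote the existence of universal quantization and two classical computations in which no Lie bracket appears.

### Quantization

We use [EK, Theorem 1.2(i) and §1.4] in the following form.

**(Q)** There are universal formulas $m=\sum_{k\ge0}m_k$ and $\Delta=\sum_{k\ge0}\Delta_k$ for a product and a coproduct on the symmetric algebra $S(\mathfrak a)$ of a Lie bialgebra $\mathfrak a$, with these properties.

* Each component of $m_k$ or $\Delta_k$ between symmetric powers is a finite linear combination of composites of permutations, brackets and exactly $k$ cobrackets.
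* With the usual unit and counit, the bialgebra axioms hold in each order $k$ as formal consequences of the Lie bialgebra axioms. In particular they hold for graded $\mathfrak a$.
* $(m_0,\Delta_0)$ is the enveloping bialgebra, and $\Delta_1-\Delta_1^{\rm op}=\delta$ on $\mathfrak a$.

The bialgebra $U$ is $S(\mathfrak g)$ with these operations.

A composite with $n$ inputs, $k$ cobrackets and $l$ brackets has $n+k-l$ outputs. So $m_k$ and $\Delta_k$ have finitely many components on inputs of given symmetric degree. For $x\in\mathfrak a$, the counit axiom puts $\Delta_1x$ in $S^{\ge1}\mathfrak a\otimes S^{\ge1}\mathfrak a$. Hence it involves no bracket and is a multiple of $\delta x$, which gives
$$\Delta_1x=\tfrac12\delta x.\tag{1}$$

### The classical coHochschild complex

**(A)** The map $\operatorname{Alt}:(\bar C,0)\to(\overline{TU},b)$ is a quasi-isomorphism [D, Proposition 2.2].

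This depends only on the coalgebra $\bar U=S(\bar{\mathfrak g})$. The infinite-dimensional case follows by taking the union over finite-dimensional subspaces of $\bar{\mathfrak g}$.

### The Harrison complex

Let $V=C^{\ge1}[1]$, so that $|v|=n-1$ for $v\in\Lambda^n\mathfrak g$. It is a dg Lie algebra in degrees $\ge0$, and
$$[u,v\wedge w]=[u,v]\wedge w+(-1)^{|u|(|v|+1)}v\wedge[u,w].$$

The Harrison complex of the commutative dg algebra $C^{\ge1}$ is
$$\mathfrak h=\bigoplus_{n\ge1}\mathfrak h_n,\qquad \mathfrak h_n=V^{\otimes n}/\text{shuffle products}.$$
We write its elements as words $(v_1|\cdots|v_n)$ and call $n$ the length. It is a dg Lie coalgebra. The cobracket $\delta$ is deconcatenation minus its opposite. The differential $D$ applies $d$ to one letter or multiplies two adjacent letters. On $\mathfrak h_1=V$ we have $\delta=0$ and $D=d$. On $\mathfrak h_2$,
$$\begin{aligned}\delta(u|v)&=u\otimes v-(-1)^{|u||v|}v\otimes u,\\ D(u|v)&=(du|v)+(-1)^{|u|}(u|dv)+(-1)^{|u|}u\wedge v.\end{aligned}\tag{2}$$

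Let $p:\mathfrak h\to V$ be the projection. The following facts are classical; see [LV, §13.1] and [GK, §4.2].

**(B1)** The graded Lie coalgebra $\mathfrak h$ is cofree. That is, let $\mathfrak c$ be a Lie coalgebra that is conilpotent modulo each power of $\hbar$. Then every degree $0$ linear map $\mathfrak c\to V$ lifts uniquely along $p$ to a Lie coalgebra map $\mathfrak c\to\mathfrak h$. Moreover $px=0$ and $\delta x=0$ together imply $x=0$, also modulo any power of $\hbar$.

**(B2)** For a free graded commutative $\mathbb K$-algebra with zero differential, the inclusion of the generators in the Harrison complex is a quasi-isomorphism. In particular $\bar{\mathfrak g}\hookrightarrow\bar{\mathfrak h}$ is a quasi-isomorphism.

## 3. The coHochschild complex of a dg bialgebra

We recall the definition in terms of derivations, dual to Stasheff's [S], which fixes all signs.

Let $H$ be a dg bialgebra in degrees $\ge0$. Write $H[-1]=He$, the free left $H$-module on a closed generator $e$ of degree $1$. Let $TH$ be the tensor algebra of $He$, with the diagonal $H$-action. For $\alpha\in TH$, let $|\alpha|$ be its degree in $TH[1]$, so that $|he|=|h|$.

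There is a unique $H$-linear derivation $\theta_\alpha$ of $TH$ with $\theta_\alpha e=\alpha$. It is given on generators by $\theta_\alpha(he)=(-1)^{|h||\alpha|}h\cdot\alpha$. The $H$-linear derivations are closed under commutators. Transporting the commutator along $\alpha\mapsto-\theta_\alpha$ gives the Gerstenhaber bracket on $TH[1]$:
$$[\alpha,\beta]=-\theta_\alpha\beta+(-1)^{|\alpha||\beta|}\theta_\beta\alpha .$$

The differential $d_H$ induced by that of $H$ satisfies $[d_H,\theta_\alpha]=\theta_{d_H\alpha}$, so it is a derivation of this bracket. The element $\mu=e\otimes e$ satisfies $d_H\mu=0$ and $\theta_\mu\mu=0$. Hence $TH[1]$ is a dg Lie algebra with differential $\partial=d_H+b$, where
$$b\alpha=[\mu,\alpha]=e\otimes\alpha+(-1)^{|\alpha|}\alpha\otimes e-\theta_\mu\alpha.$$
This formula shows that $\partial$ is also a derivation of $\otimes$. The construction is functorial in $H$. On generators,
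$$[ge,he]=\big(gh-(-1)^{|g||h|}hg\big)e,\qquad b(he)=-\sum(-1)^{|h'|}h'e\otimes h''e,\tag{3}$$
where $\sum h'\otimes h''=\Delta h-h\otimes1-1\otimes h$.

For $H=U$, the element $\theta_\beta\alpha$ is the insertion $B^{1,1}(\alpha,\beta)$ of [H1]. So our bracket differs from the one there by $(-1)^{|\alpha||\beta|}$. The rescaling $\alpha\mapsto(-1)^{|\alpha|(|\alpha|-1)/2}\alpha$, applied to both $C$ and $TU$, converts one convention into the other. It fixes $\mu$ and commutes with $\operatorname{Alt}$.

For a complex with a graded commutative product that is a chain map, such as $(C,\wedge)$ or $(TH,\bullet)$, write $\nu(u\otimes v)=(-1)^{|u|}u\cdot v$ for the product on the shifted complex. Call a chain map $f$ between two such complexes *homotopy multiplicative* if $f\nu\simeq\nu(f\otimes f)$. This property depends only on the homotopy class of $f$.

## 4. The resolution

**Lemma 1.**

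(a) *The bracket of $V$ extends to a bracket making $\mathfrak h$ a dg Lie bialgebra, with $[\mathfrak h_m,\mathfrak h_n]\subset\mathfrak h_{m+n-1}$.*

(b) *There is a morphism of dg Lie bialgebras $i:\mathfrak g\to\mathfrak h$ congruent modulo $\hbar$ to the inclusion $\mathfrak g\subset V\subset\mathfrak h$.*

*Proof.* In this proof we leave implicit the Koszul signs that come from permuting symbols. For an operator $P$, put $\widetilde P=P\otimes1+1\otimes P$. The map $P\mapsto\widetilde P$ preserves commutators.

(a) Form the semidirect sum of the Lie coalgebra $\mathfrak h$ and its comodule $\mathfrak h\otimes\mathfrak h$, whose coaction is
$$x\otimes y\mapsto\sum x'\otimes(x''\otimes y)+\sum y'\otimes(x\otimes y'').$$
It is graded by positive length, so (B1) applies. Lift the map that is $p$ on $\mathfrak h$ and $x\otimes y\mapsto[px,py]$ on $\mathfrak h\otimes\mathfrak h$. The lift is the identity on $\mathfrak h$. On $\mathfrak h\otimes\mathfrak h$ it is the unique bilinear operation with
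$$p[x,y]=[px,py],\qquad \delta[x,y]=\widetilde{[x,-]}\,\delta y+\widetilde{[-,y]}\,\delta x.\tag{4}$$
By uniqueness it is antisymmetric, so the second equation is the cocycle condition. By (4), (B1) and induction on $m+n$, it extends the bracket of $V$ and maps $\mathfrak h_m\otimes\mathfrak h_n$ to $\mathfrak h_{m+n-1}$.

It remains to show that the operators
$$J_{x,y}=[\operatorname{ad}_x,\operatorname{ad}_y]-\operatorname{ad}_{[x,y]},\qquad E_x=[D,\operatorname{ad}_x]-\operatorname{ad}_{Dx}$$
vanish. Expanding with (4) and $\delta D=\widetilde D\delta$ gives
$$\begin{aligned}\delta(J_{x,y}z)&=\widetilde J_{x,y}\,\delta z+\widetilde J_{y,z}\,\delta x+\widetilde J_{z,x}\,\delta y,\\ \delta(E_xy)&=\widetilde E_x\,\delta y-\widetilde E_y\,\delta x.\end{aligned}$$
On the right, $J$ and $E$ are evaluated on arguments of smaller total length. By induction and (B1), it suffices to show that $pJ_{x,y}z=0$ and $pE_xy=0$.

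The first equation is the Jacobi identity of $V$. For the second, if $x$ and $y$ both have length at least $2$, then so does every term of $E_xy$. Otherwise, by antisymmetry, assume $x\in V$. By (4), $\operatorname{ad}_x$ is then the coderivation that applies $[x,-]$ letter by letter. On $C$, the operator $[x,-]$ is a derivation of $\wedge$, and its commutator with $d$ is $[dx,-]$. Hence $[D,\operatorname{ad}_x]=\operatorname{ad}_{dx}$, that is, $E_x=0$.

(b) Since $\delta\equiv0\bmod\hbar$ on $\mathfrak g$, (B1) lifts the inclusion $\mathfrak g\subset V$ to a Lie coalgebra map $i$. We have $\delta i\equiv0\bmod\hbar$, so $i$ is congruent to the inclusion.

Put $P_xy=i[x,y]-[ix,iy]$. We must show that $P=0$ and $Di=0$. By (4), $pP_xy=0$. The length two part of $ix$ is $\frac12\sum(x'|x'')$, so
$$pDix=dx+\tfrac12\sum x'\wedge x''=0.$$
Furthermore,
$$\begin{aligned}\delta(Dix)&=(Di\otimes i+i\otimes Di)\,\delta x,\\ \delta(P_xy)&=(P_x\otimes i+i\otimes P_x)\,\delta y-(P_y\otimes i+i\otimes P_y)\,\delta x.\end{aligned}$$
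Here $\delta x$ and $\delta y$ are divisible by $\hbar$. So if $Di$ and $P$ vanish modulo $\hbar^N$, they vanish modulo $\hbar^{N+1}$ by (B1). Hence both are zero. ∎

## 5. Quantizing the resolution

The cobracket of $\mathfrak h$ is not divisible by $\hbar$, but the formulas (Q) still converge. Give $\mathfrak h_n$ the *weight* $n-1$, and extend weights additively to tensors. Weights are nonnegative. The bracket preserves weight and the cobracket lowers it by $1$. Thus $m_k$ and $\Delta_k$ lower weight by $k$.

Modulo any power of $\hbar$, each element has bounded weight, so $\sum m_k$ and $\sum\Delta_k$ are finite sums on it. They therefore make $H=S(\mathfrak h)$ a bialgebra. Each $m_k$ and $\Delta_k$ is a chain map for the differential induced by $D$, because the bracket and cobracket are. So $H$ is a dg bialgebra.

Likewise $S(i):U\to H$ commutes with each $m_k$ and $\Delta_k$, so it is a morphism of dg bialgebras. Let $\iota:TU\to TH$ be the induced map. It preserves the differential, the bracket and the product.

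In weight $0$ only $m_0$ and $\Delta_0$ contribute. In weight $1$ the coproduct is $\Delta_0+\Delta_1$. Using (1), we get for $u,v\in V$ and $w\in\mathfrak h_2$:
$$\Delta v=v\otimes1+1\otimes v,\qquad uv-(-1)^{|u||v|}vu=[u,v],\tag{5}$$
$$\Delta w=w\otimes1+1\otimes w+\tfrac12\delta w.\tag{6}$$

Define $j:C\to TH$ by $j(v)=ve$ for $v\in V$, and $j(1)=1\in\mathbf k=(He)^{\otimes0}$.

**Lemma 2.**

(a) *$\bar\iota$ is an injective quasi-isomorphism.*

(b) *$j:C[1]\to TH[1]$ is a morphism of dg Lie algebras.*

(c) *$j$ is homotopy multiplicative.*

*Proof.* (a) By Lemma 1(b) and (B2), $\bar i$ is an injective quasi-isomorphism. By the Künneth formula in characteristic $0$, so is each map $S(\bar{\mathfrak g})^{\otimes n}\to S(\bar{\mathfrak h})^{\otimes n}$. Thus $\bar\iota$ is an injective map of first-quadrant double complexes that is a quasi-isomorphism on each column. It is therefore a quasi-isomorphism of total complexes.

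(b) By (3) and (5), $\partial(ve)=(dv)e$ and $[ue,ve]=[u,v]e$. Also $\partial1=0$, $[1,1]=0$, and $[1,ve]=\pm\varepsilon(v)=0$, where $\varepsilon$ is the counit.

(c) By (2), (3) and (6),
$$\partial\big((u|v)e\big)-\big((du|v)+(-1)^{|u|}(u|dv)\big)e=(-1)^{|u|}\big(j(u\wedge v)-ju\bullet jv\big).$$
So $u\otimes v\mapsto(u|v)e$ is the required homotopy. We extend it by zero when an argument lies in $C^0=\mathbf k$, where $j$ is strictly multiplicative. ∎

## 6. Two standard lemmas

**Lemma 3.** *Let $f:X\to Y$ be a chain map such that $\bar f$ is an injective quasi-isomorphism. Then $f$ is injective and $Y=f(X)\oplus W$ for a contractible subcomplex $W$.*

*Proof.* Lift a complement of $\bar f(\bar X)$ in $\bar Y$. This shows that $f$ is split injective as a map of graded modules, with topologically free cokernel $Z$.

The complex $\bar Z$ is acyclic over a field, so it has a contraction. Lift this to a map $s_0$ on $Z$. The chain map $a=\partial s_0+s_0\partial$ is congruent to $1$ modulo $\hbar$, hence invertible. Then $s=s_0a^{-1}$ is a contraction of $Z$.

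If $t:Z\to Y$ is a linear section, then $\partial ts+ts\partial$ is both a section and a chain map. Let $W$ be its image. ∎

**Lemma 4.** *Let $g:L\to M$ be a morphism of dg Lie algebras. Suppose $M=N\oplus W$ as complexes, where $N$ is a dg Lie subalgebra and $W$ is contractible. Then every chain map $F:L\to N$ that is homotopic to $g$ in $M$ is the linear part of an $L_\infty$-morphism $L\to N$.*

*Proof.* The $L_\infty$-morphisms $L\to M$ are the Maurer–Cartan elements $\alpha=(\alpha_n)$ of the convolution dg Lie algebra
$$\prod_{n\ge1}\operatorname{Hom}\big(S^n(L[1]),M\big).$$
Its bracket adds arities. Its differential is $\partial_0+\partial_1$. Here $\partial_0$ comes from the differentials of $L$ and $M$ and preserves arity, while $\partial_1$ comes from the bracket of $L$ and raises arity by $1$.

For $\xi$ of degree $0$ and arity $n$, the gauge transformation
$$\alpha\mapsto\alpha+\sum_{k\ge0}\frac{(\operatorname{ad}\xi)^k}{(k+1)!}\big([\xi,\alpha]-\partial_0\xi-\partial_1\xi\big)$$
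preserves Maurer–Cartan elements. It fixes the components of arity less than $n$ and replaces $\alpha_n$ by $\alpha_n-\partial_0\xi$.

Start with $\alpha=g$. A gauge transformation of arity $1$ makes $\alpha_1=F$. Now let $n\ge2$ and suppose that $\alpha_1,\dots,\alpha_{n-1}$ take values in $N$. By the Maurer–Cartan equation, so does $\partial_0\alpha_n$. The $W$-component of $\alpha_n$ is therefore $\partial_0$-closed. Since $W$ is contractible, this component equals $\partial_0\xi$ for some $\xi$. After gauging by $\xi$, the map $\alpha_n$ also takes values in $N$.

Each component is changed only finitely often, and the limit is the required morphism. ∎

## 7. Proof of the theorem

### The linear term

By Lemmas 2(a) and 3, we may identify $TU$ with its image in $TH$, and it has a contractible complement. Let $\pi:TH\to TU$ be the projection. As an endomorphism of $TH$ it is homotopic to the identity. Put $f=\pi j$. Then $f\simeq j$ in $TH$. By Lemma 2(c),
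$$f\nu\simeq\pi\nu(j\otimes j)\simeq\pi\nu(f\otimes f)=\nu(f\otimes f),$$
so $f:C\to TU$ is homotopy multiplicative. Since $\bar i$ is the inclusion, $\bar f(x)=xe$ for $x\in\bar{\mathfrak g}$. Also $\bar f(1)=1$.

Let $q:\overline{TU}\to\bar C$ be the algebra map that sends $he$ to the component of $h\in S(\bar{\mathfrak g})$ in $\bar{\mathfrak g}$. By (3) and the cocommutativity of $\bar U$, we have $qb=0$. Since $q\operatorname{Alt}=\mathrm{id}$, (A) shows that $q$ is a quasi-isomorphism.

The map $q\bar f:\bar C\to\bar C$ is homotopy multiplicative. Since $\bar C$ has zero differential, it is multiplicative. It fixes $1$ and $\bar{\mathfrak g}$, so
$$q\bar f=\mathrm{id}=q\operatorname{Alt}.$$
Hence $\operatorname{Alt}-\bar f$ takes values in coboundaries. Write it as $b\bar s$, lift $\bar s$ to a linear map $s:C\to TU$ of degree $-1$, and replace $f$ by $f+bs+sd$.

Now $f\equiv\operatorname{Alt}\bmod\hbar$. The map $f$ is still homotopy multiplicative, and still homotopic to $j$ in $TH$.

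### The $L_\infty$-morphism

By (A) and Lemma 3, $TU=f(C)\oplus W$ with $W$ contractible. In particular $f$ is a quasi-isomorphism.

Make $A=C\oplus W$ a nonunital dg Gerstenhaber algebra by declaring all products and brackets involving $W$ to be zero. Let $\mathrm{pr}:A\to C$ be the projection. The isomorphism of complexes
$$F:A\to TU,\qquad F(c,w)=f(c)+w,$$
is homotopic to $f\circ\mathrm{pr}$. Hence it is homotopic in $TH$ to the dg Lie morphism $j\circ\mathrm{pr}$.

By Lemma 4, $F$ is the linear part of an $L_\infty$-morphism $\Phi:A[1]\to TU[1]$. Its restriction $\varphi$ to $C[1]$ has $\varphi_1=f$. This proves the first sentence of (2).

### The $G_\infty$-structure

Recall that a $G_\infty$-structure on $X$ is a square-zero coderivation of degree $1$ of the cofree Gerstenhaber coalgebra
$$G(X)=S^{\ge1}\big(\operatorname{coLie}(X[1])[1]\big),$$
where $\operatorname{coLie}$ denotes words modulo shuffles. Its underlying $L_\infty$-structure is the restriction to $S^{\ge1}(X[2])$. Its binary product is the component on words of length two. A coalgebra morphism $G(X)\to G(Y)$ is given by an arbitrary family of degree $0$ components with values in the cogenerators. It is invertible if its linear component is.

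Since $F\simeq f\circ\mathrm{pr}$, the map $F$ is homotopy multiplicative. Choose $\kappa$ with
$$F\nu-\nu(F\otimes F)=b\kappa-\kappa d,\tag{7}$$
where $d$ is the differential of $A[1]^{\otimes2}$. The left side is graded antisymmetric, so we may antisymmetrize $\kappa$ and regard it as a map on words of length two.

Let $\Psi:G(A)\to G(TU)$ have the components $\Phi_n$ on $S^n(A[2])$, the component $\kappa$ on words of length two, and no others. Its linear component is $F$, so it is invertible. Transport the $G_\infty$-structure of $A$ along $\Psi$.

On $S^{\ge1}(A[2])$, the map $\Psi$ is the $L_\infty$-isomorphism $\Phi$. So the transported structure has exactly the dg Lie structure of $TU$ as its $L_\infty$-part.

Let $\nu'$ be its binary product. On words of length two, the equation saying that $\Psi$ commutes with the coderivations reads
$$F\nu+\kappa d=\nu'(F\otimes F)+b\kappa .$$
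Comparing with (7) gives $\nu'=\nu$, so the product is $\bullet$. This proves (1).

Finally, the restriction of $\Psi$ to $G(C)$ is a $G_\infty$-quasi-isomorphism extending $\varphi$. This completes (2). ∎

## 8. Coboundary $r$-matrices

We recover [H1, Theorem 0.3] by the same deduction as there.

**Corollary.** *Let $(\mathfrak a,r)$ be a coboundary Lie bialgebra over $\mathbb K$, with $r\in\mathfrak a\otimes\mathfrak a$ antisymmetric. Let $U$ quantize $\mathfrak g=\mathfrak a[[\hbar]]$ with $\delta x=\hbar[x\otimes1+1\otimes x,r]$. Then there is an invertible $R=1+\hbar r+O(\hbar^2)$ in $U^{\otimes2}$ with*
$$R^{12}(\Delta\otimes\mathrm{id})(R)=R^{23}(\mathrm{id}\otimes\Delta)(R),\qquad(\varepsilon\otimes\varepsilon)(R)=1.$$

*Proof.* Write $r=\operatorname{Alt}\rho$ with $\rho\in\Lambda^2\mathfrak a$. Then $d=\frac\hbar2[\rho,-]$, because both sides are derivations of $\wedge$ that agree on $\mathfrak g$. So $-\hbar\rho$ is a Maurer–Cartan element of $C[1]$. Its image under $\varphi$ is a Maurer–Cartan element $\gamma=-\hbar r+O(\hbar^2)$ in $U^{\otimes2}$.

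Thus $J=\mu+\gamma$ satisfies $[J,J]=0$, which says
$$(\Delta\otimes\mathrm{id})(J)\,J^{12}=(\mathrm{id}\otimes\Delta)(J)\,J^{23}.$$
The scalar $c=(\varepsilon\otimes\varepsilon)(J)$ is $1+O(\hbar^2)$. Take $R=cJ^{-1}$. ∎

## References

* [C] D. Calaque, *Formality for Lie algebroids*, Comm. Math. Phys. 257 (2005).
* [D] V. Drinfeld, *Quasi-Hopf algebras*, Leningrad Math. J. 1 (1990).
* [DTT] V. Dolgushev, D. Tamarkin, B. Tsygan, *The homotopy Gerstenhaber algebra of Hochschild cochains of a regular algebra is formal*, J. Noncommut. Geom. 1 (2007); arXiv:math/0605141.
* [EE] B. Enriquez, P. Etingof, *On the invertibility of quantization functors*, arXiv:math/0306212.
* [EK] P. Etingof, D. Kazhdan, *Quantization of Lie bialgebras, II*, Selecta Math. 4 (1998); arXiv:q-alg/9701038.
* [F] B. Fresse, *Théorie des opérades de Koszul et homologie des algèbres de Poisson*, Ann. Math. Blaise Pascal 13 (2006).
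* [GK] V. Ginzburg, M. Kapranov, *Koszul duality for operads*, Duke Math. J. 76 (1994).
* [GM] W. Goldman, J. Millson, *The deformation theory of representations of fundamental groups of compact Kähler manifolds*, Publ. Math. IHÉS 67 (1988).
* [H1] G. Halbout, *Formality theorem for Lie bialgebras and quantization of coboundary r-matrices*, arXiv:math/0506487, whose numbering we follow. Journal version: Adv. Math. 207 (2006).
* [H2] G. Halbout, *Quantization of r–Z-quasi-Poisson manifolds and related modified classical dynamical r-matrices*, arXiv:0801.2789.
* [K] M. Kontsevich, *Deformation quantization of Poisson manifolds*, Lett. Math. Phys. 66 (2003).
* [LV] J.-L. Loday, B. Vallette, *Algebraic Operads*, Springer, 2012.
* [S] J. Stasheff, *The intrinsic bracket on the deformation complex of an associative algebra*, J. Pure Appl. Algebra 89 (1993).
* [T1] D. Tamarkin, *Another proof of M. Kontsevich formality theorem*, arXiv:math/9803025.
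* [T2] D. Tamarkin, *Quantization of Lie bialgebras via the formality of the operad of little disks*, Geom. Funct. Anal. 17 (2007).
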